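# A Short Equilibrium Proof for Energy Sharing with Network Constraints and Price Regulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Zhao, Low, and Wierman showed that a price regulation policy gives a networked energy sharing market a unique equilibrium, which solves a convex program. Their proof uses parametric quadratic programming, a piecewise analysis of each prosumer's cost, and two systems of Lagrange multipliers. This paper gives a short proof that needs none of these. The main observation is that, after regulation, a deviating prosumer never pays less than it would in an uncongested market. The proof covers all differentiable convex costs. Uniqueness is understood under the tie-breaking rule of the original proof, and an example shows that it fails without such a rule. A second short argument shows that the associated bidding algorithm converges linearly, under a weaker condition than the original one.

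**Index Terms.** Prosumers, energy sharing, generalized Nash equilibrium, price regulation, projection.

## Nomenclature

| Symbol | Meaning |
|---|---|
| $i,\ I$ | Index and number of prosumers |
| $a,\ \sigma$ | Market sensitivity, and $\sigma:=1/(a(I-1))$ |
| $D_i,\ J_i$ | Required reduction and disutility of prosumer $i$ |
| $p_i,\ q_i,\ b_i$ | Production adjustment, purchase, and bid |
| $\lambda_i,\ m_i,\ \lambda_i^r$ | Clearing, reference, and regulated price |
| $\mathcal Q$ | Set of balanced, deliverable trades |

## I. Introduction

Prosumers with different adjustment costs can gain by trading energy. When they bid strategically on a congested network, however, the market may have no equilibrium or a continuum of them [1]. The difficulty is that one bid can change the set of congested lines, so a prosumer's cost need not be convex in its own bid.

For markets without a network, a standard approach identifies the equilibrium with the optimum of a program with modified costs. This was done for supply function bidding in [2], [3], and for energy sharing in [4]. Reference [5] added capacity limits and general convex costs. The effect of congestion on the residual demand seen by one bidder was studied in [6], and Le Chatelier's principle was applied to electricity networks in [7]. Reference [8] analyzed the variational equilibrium of a related network-constrained game with a uniform price.

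The price regulation policy considered here first appeared in [9]. Its developed form is due to Chen, Zhao, Low, and Wierman [1], whose main theorem states that the regulated market has a unique generalized Nash equilibrium (GNE). We know of no proof of this theorem outside [1] and its precursor [9]. The argument in [1] divides the bid space into polyhedra, bounds a derivative on each, follows the cost through several intervals, and then matches two Karush–Kuhn–Tucker (KKT) systems.

This paper makes three contributions.

1) **A Short Proof of the Main Theorem.** We bound the regulated cost from below by a single convex function that agrees with it at the proposed bid. The only other tools are the Cauchy–Schwarz inequality, the intermediate value theorem, and first-order optimality for convex programs.

2) **The Role of Tie-Breaking.** The proof in [1] assumes a rule for choosing among equally good bids. We use the same rule and show that, without it, even the equilibrium production is not unique.

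3) **Linear Convergence of Bidding.** By completing one square, we recover the convergence theorem of [1], add a rate, and weaken its hypothesis.

Section II recalls the mechanism. Sections III and IV state the equilibrium and convergence theorems. Section V discusses extensions, Section VI gives a worked case and a comparison with [1], and Section VII concludes. The proof of the main theorem is contained in Appendices A and B.

## II. Networked Energy Sharing Mechanism

The model in this section is that of [1], with a wider class of costs.

### A. Problem description

There are $I\ge2$ prosumers. Prosumer $i$ covers a required reduction $D_i$ by producing $p_i$ and buying $q_i$, so $p_i+q_i=D_i$. A negative $q_i$ is a sale. Its disutility $J_i:\mathbb R\to\mathbb R$ is convex and differentiable, so $J_i'$ is continuous and nondecreasing. Reference [1] treats $J_i(p_i)=c_ip_i^2+d_ip_i$ with $c_i>0$.

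Given line flow distribution factors $\pi_{il}$ and limits $\tilde F_l,F_l$, the admissible trades form the closed convex set

$$
\mathcal Q:=\Big\{q\in\mathbb R^I:\ \sum_i q_i=0,\ \ -\tilde F_l\le\sum_i\pi_{il}q_i\le F_l\ \ \forall l\Big\}. \tag{1}
$$

As in [1], we assume feasibility throughout.

**A1:** $\mathcal Q\neq\emptyset$.

### B. Market clearing with network constraints

Fix $a>0$. On receiving bids $b\in\mathbb R^I$, the platform sets

$$
\lambda(b):=\arg\min\{\|\lambda\|^2:\ b-a\lambda\in\mathcal Q\},\qquad q(b):=b-a\lambda(b). \tag{2}
$$

Thus $q(b)$ is the Euclidean projection of $b$ onto $\mathcal Q$.

We use one textbook fact (see, e.g., [10]). A differentiable strongly convex function $f$ has exactly one minimizer on a nonempty closed convex set $C$. It is the point $z\in C$ with $\nabla f(z)^T(z'-z)\ge0$ for all $z'\in C$.

Applied to (2), this shows that $(q,\lambda)=(q(b),\lambda(b))$ if and only if

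$$
b=q+a\lambda,\qquad q\in\mathcal Q,\qquad \lambda^T(q'-q)\le0\quad\forall q'\in\mathcal Q. \tag{3}
$$

### C. Price regulation and the sharing game

Put $\sigma:=1/(a(I-1))$. Define the *reference price* of prosumer $i$ at quantity $y$ by

$$
m_i(y):=J_i'(D_i-y)-\sigma y. \tag{4}
$$

This function is continuous and decreasing. Write $m(q):=(m_i(q_i))_i$. The regulated price is

$$
\lambda_i^r:=\begin{cases}\max\{\lambda_i,\ m_i(q_i)\},& q_i\ge0,\\ \min\{\lambda_i,\ m_i(q_i)\},& q_i<0,\end{cases} \tag{5}
$$

where $q=q(b)$ and $\lambda=\lambda(b)$. Prosumer $i$ chooses $(p_i,b_i)$ to minimize $J_i(p_i)+\lambda_i^rq_i$ subject to $p_i+q_i(b)=D_i$. The constraint determines $p_i$, so the cost is a function of the bids:

$$
\Gamma_i(b)=J_i(D_i-q_i)+\max\{\lambda_iq_i,\ m_i(q_i)q_i\}. \tag{6}
$$

## III. Equilibrium of the Regulated Sharing Game

### A. Existence and uniqueness

**Definition 1** (Generalized Nash Equilibrium). A pair $(p,b)$ is a GNE if $p=D-q(b)$ and, for every $i$, the bid $b_i$ minimizes $\Gamma_i(\cdot,b_{-i})$ over $\mathbb R$.

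A prosumer may have several optimal bids. Reference [1] resolves such ties by the following rule, which it introduces in the proof of its Lemma 4 (Appendix D there).

**Rule T:** Among its optimal bids, prosumer $i$ submits the one at which $\lambda_i(b)=m_i(q_i(b))$.

We prove in Lemma 2 that exactly one such bid always exists. The rule only selects among optimal bids and places no restriction on deviations.

**Theorem 1.** Under A1, the regulated game has exactly one GNE $(\bar p,\bar b)$ at which the prosumers follow Rule T. The vector $\bar p$ is the unique solution of

$$
\min_p\ \sum_{i=1}^I J_i(p_i)+\sum_{i=1}^I\frac{(D_i-p_i)^2}{2a(I-1)}\qquad\text{s.t. } D-p\in\mathcal Q, \tag{7}
$$

and, for every $i$,

$$
\bar\lambda_i^r=\lambda_i(\bar b)=J_i'(\bar p_i)-\frac{D_i-\bar p_i}{a(I-1)},\qquad \bar b_i=D_i-\bar p_i+a\bar\lambda_i^r. \tag{8}
$$

With $J_i'(\bar p_i)=2c_i\bar p_i+d_i$, this is Theorem 1 of [1]. It is proved in Appendix B from the two lemmas of Appendix A.

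**Remark on the idea of the proof.** Without congestion, a prosumer's price moves with its quantity along a line of slope $\sigma$. Congestion can only make the price move faster, while the reference price moves in the opposite direction. The line therefore lies between the two prices in (5), and the prosumer receives the worse of the two. So no deviation pays more than it would along the line, where the prosumer's problem is convex.

### B. Example illustrating the need for tie-breaking

**Example 1.** Four prosumers lie on a path. The flow from node $l$ to node $l+1$ is $f_l=-(q_1+\dots+q_l)$, with $|f_l|\le F_l$. Take

$$
F=(2,1,2),\qquad a=\tfrac13,\qquad J_i(p_i)=\tfrac12p_i^2,\qquad D=(2,10,5,13).
$$

Then $\sigma=1$ and $m_i(y)=D_i-2y$.

*Mathematical analysis:* On $\mathcal Q$ we have $\lambda^Tq=\sum_l(\lambda_{l+1}-\lambda_l)f_l$. Hence the inequality in (3) holds whenever $\lambda$ is nondecreasing along the path and $f_l=F_l$ on each line where it rises.

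The trade $\bar q=(-2,\frac54,-\frac54,2)$ has flows $(2,\frac34,2)$ and $m(\bar q)=(6,\frac{15}2,\frac{15}2,9)$. So the bids $\bar q+am(\bar q)$ clear at the reference prices. They give the equilibrium of Theorem 1, with $\bar p=(4,\frac{35}4,\frac{25}4,11)$.

The trade $\hat q=(-2,1,-1,2)$ has $f=F$ and $m(\hat q)=(6,8,7,9)$. For every nondecreasing $\lambda$, the bids $\hat q+a\lambda$ clear at $(\hat q,\lambda)$. Choose $\lambda=(6,6,9,9)$, which gives $\hat b=(0,3,2,5)$. By (5), the regulated prices at $\hat b$ equal $m(\hat q)$.

Replacing any single $\lambda_i$ by $m_i(\hat q_i)$ leaves $\lambda$ nondecreasing. The bid that Rule T prescribes against $\hat b_{-i}$ therefore gives prosumer $i$ the same quantity and payment as $\hat b_i$. By Lemma 2, every $\hat b_i$ is optimal. Thus $\hat b$ is a second GNE in the sense of Definition 1, and its production $(4,9,6,11)$ differs from $\bar p$. ∎

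*Economic intuition:* Prosumers 2 and 3 would both gain from less flow on the middle line. Neither can profit by reducing it alone, because the other's bid is too far from its reference price. Rule T excludes such bids.

## IV. Bidding Algorithm to Achieve GNE

In this section $J_i(p_i)=c_ip_i^2+d_ip_i$ with $c_i>0$. Starting from $(b^1,\lambda^1)$, Algorithm 1 of [1] repeats two steps.

1) **Platform Update.**

$$
\lambda^{k+1}=\arg\min\{\|\lambda\|^2+\|\lambda-\lambda^k\|^2:\ b^k-a\lambda\in\mathcal Q\}. \tag{9}
$$

2) **Prosumer Update.** Each prosumer determines $p_i^{k+1}$ and $b_i^{k+1}$ from

$$
m_i(D_i-p_i^{k+1})=\lambda_i^{k+1},\qquad b_i^{k+1}=D_i-p_i^{k+1}+a\lambda_i^{k+1}. \tag{10}
$$

Theorem 2 of [1] proves convergence when $a\ge\frac{I-2}{2(I-1)}\max_i 1/c_i$. Since $3(I-2)>2I-5$, that hypothesis implies the following one.

**A2′:** $a>\dfrac{2I-5}{6(I-1)}\max_i\dfrac1{c_i}$.

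**Theorem 2.** Suppose A1 and A2′ hold. Let $\bar\lambda:=\lambda(\bar b)$ and

$$
s_i:=\frac1{a(2c_i+\sigma)},\qquad \rho:=\max_i\sqrt{1-2s_i+\tfrac43s_i^2}.
$$

Then $\rho<1$ and, from any starting point,

$$
\|\lambda^{k+1}-\bar\lambda\|\le\rho\,\|\lambda^k-\bar\lambda\|\qquad\forall k\ge2. \tag{11}
$$

Moreover, $(p^k,b^k)\to(\bar p,\bar b)$ at the same rate.

The proof is in Appendix C. Reference [1] notes a link between this iteration and the alternating direction method of multipliers. Contraction estimates for such splitting methods are well established [11], [12], and Appendix C is a direct calculation of that kind.

## V. Possible Extensions

1) **Other network constraints.** The proofs use only that $\mathcal Q$ is nonempty, closed, convex, and contained in the hyperplane $\sum_iq_i=0$. Both theorems therefore remain true if the platform enforces further closed convex constraints, such as linearized voltage limits or bounds on each $q_i$, provided A1 still holds.

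2) **Cases not covered.** The argument does not treat nonconvex AC power flow, or capacity limits known only to the individual prosumer.

## VI. Case Studies

### A. A simple case with two prosumers

The two-prosumer case of [1] has $a=10$ and a line limit of $5$. The parameters $(c_i,d_i,D_i)$ are $(0.003,0.42,100)$ and $(0.006,0.72,200)$.

At $q=(-5,5)$ we get $m(q)=(1.55,2.56)$. The line is saturated toward the higher price, so (3) holds with $\lambda=m(q)$. Hence $\bar p=(105,195)$ and $\bar b=(10.5,30.6)$, as reported in [1]. Theorem 2 gives $\rho<0.55$.

### B. Comparison with previous work

We take from [1] the projection form of clearing, the bid singled out by Rule T, and the program (7). Our Lemma 1 is a finite-difference form of the bound $0\le\partial q_i/\partial b_i\le(I-1)/I$ proved there. Its first step is the standard monotonicity property of projections [10]. The main new step is the comparison with a line in Lemma 2. No result of [1] is used in our proofs.

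| Step | Proof in [1] | Proof here |
|---|---|---|
| Effect of one bid | Parametric programming theorem, then two arguments by contradiction on each polyhedron | Inequality (3) and Cauchy–Schwarz |
| Optimality of a bid | Sign of a derivative on three intervals, with separate cases for buyers and sellers | One convex lower bound |
| Existence and uniqueness | Two KKT systems matched in both directions | Inequality (3) read as the optimality condition of (7) |

## VII. Conclusion

The equilibrium theorem for regulated energy sharing follows from two facts. Regulation prevents any deviation from doing better than it would without congestion. The condition for the market to clear at the reference prices is the optimality condition of a strongly convex program. Neither fact depends on which lines are congested or on the costs being quadratic. Describing all the equilibria that arise without Rule T is a natural next question.

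## Appendix A: Two Lemmas

**Lemma 1.** If only prosumer $i$ changes its bid, the resulting changes in $q(b)$ and $\lambda(b)$ satisfy

$$
\Delta\lambda_i\,\Delta q_i\ \ge\ \sigma(\Delta q_i)^2 .
$$

*Proof.* Apply the inequality in (3) to each of the two outcomes, with the other trade as $q'$, and add. This gives $\sum_j\Delta\lambda_j\Delta q_j\ge0$.

For $j\ne i$ the bid is unchanged, so $\Delta\lambda_j=-\Delta q_j/a$. Energy balance gives $\sum_{j\ne i}\Delta q_j=-\Delta q_i$. By Cauchy–Schwarz,

$$
\Delta\lambda_i\,\Delta q_i\ \ge\ \frac1a\sum_{j\ne i}(\Delta q_j)^2\ \ge\ \frac{(\Delta q_i)^2}{a(I-1)}. \qquad\blacksquare
$$

**Lemma 2.** Fix $i$ and $b_{-i}$. Exactly one bid $b_i^*$ satisfies $\lambda_i(b)=m_i(q_i(b))$, and this bid minimizes $\Gamma_i(\cdot,b_{-i})$.

*Proof. Part 1: There is exactly one such bid.* Raise $b_i$ by $t>0$. Then $\Delta q_i+a\Delta\lambda_i=t$. By Lemma 1 the two terms cannot have opposite signs, so both lie in $[0,t]$. Hence $g:=\lambda_i-m_i(q_i)$ is continuous in $b_i$. Since $J_i'$ is nondecreasing and $a\sigma\le1$,

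$$
\Delta g\ \ge\ \Delta\lambda_i+\sigma\Delta q_i\ \ge\ \sigma t .
$$

So $g$ increases strictly from $-\infty$ to $+\infty$, and it has exactly one zero $b_i^*$.

*Part 2: This bid is optimal.* Let $x$ be the quantity of prosumer $i$ at $b_i^*$, so its clearing price there is $m_i(x)$. Define the line

$$
\ell(y):=m_i(x)+\sigma(y-x).
$$

Take any bid $b_i$, and let $y$ be the resulting quantity and $\mu$ the resulting clearing price. Lemma 1 and the fact that $m_i$ is decreasing give, respectively,

$$
(\mu-\ell(y))(y-x)\ge0,\qquad (m_i(y)-\ell(y))(y-x)\le0 .
$$

Thus $\ell(y)$ lies between $m_i(y)$ and $\mu$. This also holds when $y=x$, since then $\ell(y)=m_i(y)$. It follows that $\max\{\mu y,\ m_i(y)y\}\ge\ell(y)y$, whatever the sign of $y$. By (6),

$$
\Gamma_i(b_i,b_{-i})\ \ge\ h(y):=J_i(D_i-y)+\ell(y)\,y .
$$

The function $h$ is convex, and (4) gives

$$
h'(x)=-J_i'(D_i-x)+m_i(x)+\sigma x=0 .
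$$

Therefore $h(y)\ge h(x)=\Gamma_i(b_i^*,b_{-i})$. ∎

## Appendix B: Proof of Theorem 1

By Lemma 2, the pair $(D-q(b),b)$ is a GNE following Rule T if and only if $\lambda(b)=m(q(b))$. By (3), this holds if and only if $b=q+a\,m(q)$ for some $q\in\mathcal Q$ with

$$
m(q)^T(q'-q)\le0\qquad\forall q'\in\mathcal Q, \tag{B.1}
$$

and in that case $q=q(b)$.

Now $m=-\nabla\Phi$, where

$$
\Phi(q):=\sum_i\Big(J_i(D_i-q_i)+\frac\sigma2q_i^2\Big)
$$

is the objective of (7) written in terms of $q=D-p$. So (B.1) says that $q$ minimizes $\Phi$ on $\mathcal Q$. Since $\Phi$ is strongly convex, exactly one point $\bar q$ does so.

Hence there is exactly one GNE following Rule T, namely $\bar p=D-\bar q$ and $\bar b=\bar q+a\,m(\bar q)$. At $\bar b$, the two prices in (5) both equal $m_i(\bar q_i)$, which gives (8). ∎

## Appendix C: Proof of Theorem 2

Fix $k\ge2$ and put

$$
u:=\lambda^k-\bar\lambda,\qquad v:=\lambda^{k+1}-\bar\lambda,\qquad q^+:=b^k-a\lambda^{k+1}\in\mathcal Q .
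$$

The function $m_i$ is affine with slope $-1/(as_i)$. Subtracting (8) from (10) therefore gives

$$
p_i^k-\bar p_i=as_iu_i,\qquad b_i^k-\bar b_i=a(1-s_i)u_i. \tag{C.1}
$$

In particular, $q_i^+-\bar q_i=a\big((1-s_i)u_i-v_i\big)$.

The optimality condition of (9), tested at the feasible point $(b^k-\bar q)/a$, gives $(2\lambda^{k+1}-\lambda^k)^T(q^+-\bar q)\ge0$. By (3), $\bar\lambda^T(q^+-\bar q)\le0$. Subtracting the second inequality from the first,

$$
\sum_i(2v_i-u_i)\big((1-s_i)u_i-v_i\big)\ \ge\ 0. \tag{C.2}
$$

Twice the $i$-th summand equals

$$
\Big(1-2s_i+\tfrac43s_i^2\Big)u_i^2-v_i^2-\tfrac13\big(3v_i-(3-2s_i)u_i\big)^2 .
$$

Thus (C.2) implies $\|v\|^2\le\rho^2\|u\|^2$, which is (11).

Finally, $\rho<1$ exactly when every $s_i<3/2$. This means $2ac_i+1/(I-1)>2/3$ for every $i$, which follows from A2′. The convergence of $(p^k,b^k)$ then follows from (C.1). ∎
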